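\documentclass[12pt,oneside,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumitem,geometry,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Maximal Bootstrap Percolation Time on the Hypercube for Growing Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $r$-neighbour bootstrap percolation, a site of a graph becomes permanently infected one round after $r$ of its neighbours are. Let $M_r(d)$ be the largest number of rounds that it can take to infect the entire $d$-dimensional hypercube. Hartarsky determined $M_r(d)$ up to a polylogarithmic factor for fixed $r\ge3$. We allow $r$ to depend on $d$ and prove that, uniformly in $r\ge3$, as $d-r\to\infty$,
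\[M_r(d)=(1+o(1))\min\left\{\frac{r-1}{d-r},\frac d{2r}\right\}2^d\,.\]
In particular, majority bootstrap percolation can last $(1-o(1))2^d$ rounds. The formula fails for $r=d-1$, where the question is the snake-in-the-box problem, but $M_r(d)=\Theta(r2^d/d)$ holds for all $3\le r<d$.
\end{abstract}

\section{Introduction}
The $r$-neighbour bootstrap process goes back to Chalupa, Leath and Reich~\cite{CLR}. Some vertices (sites) of a graph are infected at time $0$. In each round, all healthy sites with at least $r$ infected neighbours are infected, and no site ever recovers. The initial set percolates if the infection reaches every site, and the number of rounds needed is its percolation time.

Much of the literature takes the initial set to be random. On the hypercube this was done by Balogh and Bollob\'as~\cite{BB} for $r=2$, and by Balogh, Bollob\'as and Morris~\cite{BBM} for the majority rule $r=\lceil d/2\rceil$. The second case is the main example of a threshold growing with the dimension.

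We are concerned with an extremal quantity, the maximal percolation time $M_r(d)$ on the $d$-dimensional hypercube. Przykucki~\cite{Prz} proved that $M_2(d)=\lfloor d^2/3\rfloor$. The two-neighbour problem has also been studied on square grids~\cite{BP} and on $q$-ary hypercubes~\cite{Zhu}. Hartarsky~\cite{Har} found that larger thresholds behave very differently: for fixed $r\ge3$ he showed that
\[M_r(d)=\frac{2^d}{d}(\log d)^{-O(1)}\,,\]
and he conjectured that the logarithmic factor can be removed. His upper bound is $(4r+2)2^d/d$. His lower bound is obtained from the case $r=3$ by infecting everything outside a subcube of codimension $r-3$. The ratio of the two bounds is therefore exponential in $r$, and they leave even the exponential growth rate open for the majority rule.

We determine $M_r(d)$ asymptotically for all $r\ge3$ at once, provided that $d-r\to\infty$ (Theorem~\ref{th:main}). For $r\sim\alpha d$ the ratio $M_r(d)/2^d$ tends to $\alpha/(1-\alpha)$ if $\alpha\le1/2$, and to $1/(2\alpha)$ if $\alpha\ge1/2$. Thus the trivial bound $2^d$ is asymptotically attained exactly at the majority threshold. At the lower end of the range the formula reads $(r-1+o(1))2^d/d$, which contains Hartarsky's conjecture. When $d-r$ is bounded we only obtain the order of magnitude (Corollary~\ref{cor:order}).

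The difficulty for large $r$ is one of exactness. Almost every site on the slow path must see precisely $r$ infected neighbours when its turn comes, whereas natural orderings of the cube give fluctuations of order $\sqrt d$. Our main tool, Proposition~\ref{prop:sim}, converts a process whose thresholds vary in a window into a true $r$-neighbour process, with almost no loss of density.

Several ingredients come from earlier work. From~\cite{Har} we take the idea of running the infection along a well-separated path with initially infected neighbours, whose end triggers percolation. Our upper bound refines the edge count of that paper. Separating a path from itself by means of error-correcting codes goes back at least to Preparata and Nievergelt~\cite{PN}. We also use long induced paths in the hypercube~\cite{Evd,AK} and a colouring theorem of \"Osterg\aa rd~\cite{Ost}.

\section{Notation}
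\paragraph{Hypercubes}
We identify the hypercube $Q_n$ with $\F_2^n$. We write $\|x\|$ for the number of ones in $x$, $\chi(x)\in\{0,1\}$ for its parity, and $\dist$ for graph distance. A set of sites is identified with the subgraph it induces. Paths are self-avoiding, $|\cdot|$ counts sites, and logarithms are binary. Products of graphs are Cartesian. In $G\times H$, the site $(y,u)$ lies \emph{over} $y$, its \emph{fibre} is $\{y\}\times H$, and its \emph{column} is $G\times\{u\}$. Implicit constants may depend on $\eps$, except in $O(\eps)$.

Recall that any two sites of $Q_s$ of opposite parity are the ends of a Hamilton path $c_0,\dots,c_{K+1}$, where $K=2^s-2$ is even. In $Q_s\times Q_\ell$ we call the first component the \emph{flag}. Take a Hamilton path of $Q_\ell$ starting at $u$, and follow it alternately forwards and backwards with flags $c_1,\dots,c_K$. This yields a path from $(c_0,u)$ to $(c_{K+1},u)$ whose interior is all of $\{c_1,\dots,c_K\}\times Q_\ell$. We call this path, or its reverse, a \emph{detour}.

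\paragraph{Plans}
We also consider processes in which each site $v$ has its own threshold $\theta(v)$. If $A$ is the initial set, $A_i$ denotes the set infected by time $i$.
\begin{defn}
The pair $(A,\theta)$ is a \emph{$T$-plan} if $A$ percolates, a single site $v_i$ is infected in round $i$ for each $1\le i\le T$, and $v_1$ has exactly $\theta(v_1)$ neighbours in $A$.
\end{defn}
In a $T$-plan, $v_i$ has exactly $\theta(v_i)$ neighbours in $A_{i-1}$, and for $i\ge2$ one of them is $v_{i-1}$.

\paragraph{Snakes and codes}
We use the following two results.
\begin{prop}[Evdokimov~\cite{Evd}, see also~\cite{AK}]\label{prop:snake}
There is $\alpha_0>0$ such that every $Q_n$ contains an induced path with at least $\alpha_02^n$ sites.
\end{prop}
\begin{prop}[\"Osterg\aa rd~\cite{Ost}]\label{prop:ost}
As $n\to\infty$, the cube $Q_n$ can be partitioned into $(1+o(1))n$ codes of minimum distance at least $3$.
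\end{prop}

Let $N\ge4$ be a power of two. Split the coordinates of $Q_{(N-1)J}$ into $J$ \emph{groups}, and label the coordinates of each group by the non-zero elements of $\F_2^{\log N}$. Let $C(N,J)$ be the set of sites for which the labels of the ones sum to zero. This is an independent set of density $1/N$. Every other site has exactly one neighbour in $C(N,J)$ along each group.

The complement of $C(N,J)$ is connected. Indeed, two neighbours $c+e$ and $c+e'$ of a codeword $c$ are joined through $c+e+e'$ if $e$ and $e'$ have different labels, and through a third neighbour of $c$ otherwise. Finally, let $p(y)\in Q_J$ list the parities of $y$ on the groups. Each group supports a codeword of weight $3$, so $p$ takes all values equally often on $C(N,J)$.

\section{The Main Result}
\begin{thm}\label{th:main}
For every $\eps>0$ there is $k_0$ such that, whenever $r\ge3$ and $d-r\ge k_0$,
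\[1-\eps\le\frac{M_r(d)}{2^d\min\left\{\frac{r-1}{d-r},\frac d{2r}\right\}}\le1+\eps\,.\]
\end{thm}
\begin{cor}\label{cor:order}
For all $3\le r<d$ we have $M_r(d)=\Theta(r2^d/d)$, with absolute implied constants.
\end{cor}

We begin with the lower bound, and first outline its proof. Lemma~\ref{lem:link} turns a process which infects whole layers at a time into a plan, at the price of slightly varying thresholds. Applying it near the majority threshold, we build a configuration in a smaller cube which acts like a single site with an adjustable threshold, and which needs almost as many rounds to fill as it has sites. This is Proposition~\ref{prop:sim}. It then remains to find long plans with approximately correct thresholds, which we do in three ranges of $r$. Bounded $r$ requires an additional explicit configuration.

\subsection{From layers to plans}
\begin{lem}\label{lem:link}
Fix $\eps>0$. For every large $n$ there is $z=O(\log n)$ with the following property. Let $G$ be a graph of maximum degree at most $n$, and let $3\le a\le b$ be integers. Let $A,Y_1,\dots,Y_\Lambda$ be disjoint sets of sites, with $\Lambda\le3n$ and $Y=\bigcup_jY_j$. Let $B$ and $D$ be sets such that $D$ is connected, $|D|\ge2$ and $Y\subset D\not\subset B$. Assume the following.
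\begin{enumerate}[label=(\roman*)]
\item Each site of $Y_j$ has at least $a$ neighbours in $A\cup\bigcup_{i<j}Y_i$, and at most $b$ in $A\cup\bigcup_{i\le j}Y_i$.
\item Each site of $D$ has between $a$ and $b$ neighbours in $B$.
\item Each of the sets $A\cup Y$ and $B$ percolates with threshold $a$. A site outside that set has at most $b$ neighbours in it, and has none unless it belongs to $D$.
\end{enumerate}
Then, for some $T\ge(1-\eps)2^z|Y|$, there are two $T$-plans $(A',\theta_0)$ and $(A',\theta_1)$ on $G\times Q_z$ with thresholds in $[a-2,b+z+3]$. By time $T$ neither has infected the first site of the other, and all infected sites lie over $A\cup B\cup D$.
\end{lem}
\begin{proof}
Take $s\ge2$ with $2^{1-s}\le\eps$ and a Hamilton path of $Q_s$ with adjacent ends, which we call flags $0$ and $1$. Put $\ell=\lceil7\log n\rceil$ and
\[Q_z=Q_s\times Q_\ell\times Q_\ell\times Q_3\,.\]
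The components are the flag, \emph{registers} $0$ and $1$, and the \emph{spare} component. Let $R\subset Q_z$ be the set where the flag is $0$ or $1$, and let $W=Q_z\setminus R$.

Starting from $w_0\in D\setminus B$, walk $\Lambda+1$ times around a spanning tree of $D$, and call this walk $(w_i)$. It visits each site at most $4n^2$ times. We can therefore greedily choose $\xi_i\in Q_\ell$ such that $\xi_i\ne\xi_{i'}$ whenever $i\ne i'$ and $\dist(w_i,w_{i'})\le4$.

We lift the walk to $D\times R$, keeping the spare component zero. Throughout \emph{period} $i$ the flag is $f=i\bmod2$ and register $f$ holds $\xi_i$. In this period we step from $w_i$ to $w_{i+1}$, and then move register $1-f$ to $\xi_{i+1}$ along a geodesic. Between periods we change the flag. Two sites of the lift which lie in the same column, at distance at most $2$, belong to the same period. Hence the lift is a path, and every site has at most two neighbours on it within its own column.

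For each $j$ and $y\in Y_j$, replace one change of flag over $y$ in the $j$-th tour by a detour through $\{y\}\times W$. Call the resulting path $\Pi$, and let $\Pi'$ be its part preceding the last tour. Let $q_0$ and $q_1$ be the neighbours of the first site of $\Pi$ with spare components $100$ and $010$. Set
\[A'=\big((A\times W)\cup(B\times R)\big)\setminus\Pi\,,\qquad T=|\Pi'|+1\,.\]

Fix $\sigma\in\{0,1\}$ and put $X=A'\cup\{q_\sigma\}\cup\Pi'$. For a site of the path $q_\sigma\Pi$, let $\theta_\sigma$ be the number of its neighbours which are in $A'$ or precede it on this path. For any other site $v\notin A'$, let $\theta_\sigma(v)$ be the larger of $a$ and one plus the number of neighbours of $v$ in $X$. A fibre contributes at most $z$ neighbours, so (i)--(iii) show that the thresholds lie in the stated interval.

The first $T$ rounds infect exactly $q_\sigma\Pi'$, in order, and the rest of $\Pi$ is infected later. It remains to prove percolation. A remaining site is infected once it has $a$ infected neighbours, at least one of which lies outside $X$.

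The set $B\times R$ is now infected. Treat the sites $y\notin B$ in the order in which $B$ infects them with threshold $a$. When we reach $y$, each site of $\{y\}\times R$ has $a$ infected neighbours in its column. If $y\notin D$, at most two of these lie in $X$ by (iii), which suffices. If $y\in D$, consider the half of $\{y\}\times R$ where the last spare coordinate is $1$. It is connected, avoids $X\cup\Pi$, and is adjacent to a site of the last tour. So it is infected, and then so is the other half.

Likewise, treat the sets $\{y\}\times W$ in the order in which $A\cup Y$ infects the other sites $y$. If $y\notin D$, the $a$ infected neighbours lie outside $X$. If $y\in D$, the set $\{y\}\times W$ is connected, avoids $X$, and is adjacent to a site of the last tour.
\end{proof}

\subsection{Making the thresholds exact}
\begin{prop}\label{prop:sim}
Fix $\eps>0$. For every large integer $\mu$ there is an integer $\eta$, with $|\eta|\le\mu/10$, such that the following holds for every integer $m\in[\mu,3\mu]$. Let $G$ be an induced subgraph of some $Q_n$, and let $(A,\theta)$ be a $T$-plan on $G$, with $T\ge2$ and
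\[|r-\theta(y)-m/2-\eta|\le\mu^{0.6}\qquad\text{for all }y\in G\setminus A\,.\]
Suppose that $n\le\mu^{1.1}$, or that $G\setminus A$ has maximum degree at most $\mu^{0.6}$. Then some set percolates in $G\times Q_m$ under the $r$-neighbour rule, and does not infect the whole fibre over $v_T$ before time $(1-\eps)2^m(T-1)$.
\end{prop}
Most of each fibre will be a product of two graphs. The first is traversed along an arbitrary Hamilton path, and the second according to Lemma~\ref{lem:link}. Each factor has a sparse code removed from it, and sites of this code are initially infected so as to cancel the fluctuations coming from the other factor.

\begin{proof}
Let $N\ge\max\{4,4/\eps\}$ be a power of two and let $\Delta=\mu^{0.6}$. Choose powers of two $J_0\in(\mu^{0.95}/2,\mu^{0.95}]$ and $J_1\in(\mu/(20N),\mu/(10N)]$, and set
\[\eta=\left\lfloor\frac{(N-1)J_0-J_1}2+2\Delta\right\rfloor.\]
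Take $z$ from Lemma~\ref{lem:link} with parameters $1/N$ and $3\mu$. Choose integers $s\in[\log\mu,\log\mu+N]$ and $J_2$ so that
\[Q_m=X\times U\times Q_z\,,\qquad X=Q_{(N-1)J_0}\times Q_s\,,\qquad U=Q_{(N-1)J_1}\times Q_{(N-2)J_2}\,.\]
Note that $J_2\ge8J_1$. Put
\[n_0=\dim X\,,\qquad J=J_1+J_2\,,\qquad\rho=n_0+(N-2)J/2\,,\qquad\rho_y=r-\theta(y)\,.\]
Then $m/2+\eta=\rho+2\Delta+O(\log\mu)$. Hence $\rho\ge\mu/3$ and, for $y\notin A$,
\begin{equation}\label{eq:rho}
\Delta-O(\log\mu)\le\rho_y-\rho\le3\Delta+O(\log\mu)\,.
\end{equation}

Let $C_0\subset X$ and $C_1\subset U$ consist of the sites whose first component lies in $C(N,J_0)$ and $C(N,J_1)$ respectively. Let $G_0$ and $G_1$ be their complements. We divide $Q_m$ into four classes.
\begin{center}
\begin{tabular}{ll}
\emph{main sites}: $G_0\times G_1\times Q_z$,&\emph{$0$-helpers}: $C_0\times G_1\times Q_z$,\\
\emph{corners}: $C_0\times C_1\times Q_z$,&\emph{$1$-helpers}: $G_0\times C_1\times Q_z$.
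\end{tabular}
\end{center}
A main site is adjacent to $J_i$ $i$-helpers and to no corner. An $i$-helper is adjacent to $(N-1)J_i$ main sites and to $J_{1-i}$ corners, and its other neighbours are $i$-helpers.

\paragraph{The first factor}
The graph $G_0$ is the product of $Q_s$ with a connected graph of maximum degree at most $2^s$, so it is Hamiltonian (cf.~\cite{BaP}). To see this, put the same Hamilton cycle in every copy of $Q_s$, and properly colour the edges of a spanning tree of the other graph by the edges of that cycle. For each tree edge, merge the cycles at its ends by exchanging the two copies of its colour for the two edges joining them.

Fix a Hamilton path $\pi$ of $G_0$. Let $g_0(x)$ and $g_1(x)$ be the numbers of neighbours of $x$ which respectively precede and follow it on $\pi$.

\paragraph{The second factor}
Split the coordinates of $Q_{(N-2)J_2}$ into $J_2$ groups of size $N-2$, so that $U$ has $J$ groups in all. The \emph{level} of a site is the number of these groups on which it is odd. In $G_1$, a site of level $j$ has exactly $(N-2)j$ neighbours of level $j-1$ and $(N-2)(J-j)$ of level $j+1$.

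Choose $j_0\equiv j_1\pmod4$ within $4$ of $J/2-\mu^{0.55}$ and $J/2+\mu^{0.55}$ respectively. We apply Lemma~\ref{lem:link} to $G_1$. The set $A$ of that lemma consists of the levels below $j_0$. The sets $Y_j$ are the levels $j_0,\dots,j_1-1$, and $D$ consists of the levels $j_0,\dots,j_1$. The set $B$ consists of the levels below $j_0$ and the levels $j\in[j_0,j_1]$ with $j-j_0\equiv2,3\pmod4$. Each level of $D$ is adjacent to exactly one level of $B$. Thus (i)--(iii) hold with $a,b=(N-2)J/2\mp\lceil2N\mu^{0.55}\rceil$.

We must also check that $D$ is connected. Two consecutive layers of $Q_{J_2}$ form a connected graph with edges in all directions. When the parities of the groups lie on an edge in direction $i$, group $i$ can be changed freely. So any two consecutive levels of $Q_{(N-2)J_2}$ form a connected graph. Since $J_2\ge8J_1$, the part of $D$ with a given first component is therefore non-empty and connected. The parts with adjacent first components are joined by an edge, and the complement of $C(N,J_1)$ is connected, as required.

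We obtain two $T'$-plans $(A',\theta_0)$ and $(A',\theta_1)$ on $G_1\times Q_z$, with thresholds $(N-2)J/2+O(\mu^{0.55})$. They infect nothing above level $j_1$ by time $T'$. The level of a uniformly random site of $U$ is binomial, so Chebyshev's inequality gives
\[L:=(T'-1)|G_0|\ge(1-4/N)2^m\ge(1-\eps)2^m\,.\]

\paragraph{The initial set}
Identify $\F_2^{\log J_i}$ with $\{1,\dots,J_i\}$ as a set, and define a linear map $\iota_i\colon Q_n\times Q_m\to\F_2^{\log J_i}$ as follows. Each coordinate vector in the $j$-th group of $C(N,J_i)$ is sent to $j$. The other coordinate vectors of $Q_m$ are spread as evenly as possible. Those of $Q_n$ are also spread as evenly as possible by $\iota_0$, and are sent to the zero vector by $\iota_1$.

The \emph{index} of an $i$-helper is its image under $\iota_i$. A main site is adjacent to exactly one $i$-helper of each index. Within its fibre, an $i$-helper is adjacent to at most $\lceil m/J_i\rceil$ $i$-helpers of each index.

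Choose an integer $j^*$ such that
\[E:=(N-2)(J-j^*)+J_1\in(\rho-J_0/2-N,\ \rho-J_0/2]\,.\]
Then $(N-2)(j^*-J/2)=(1+o(1))J_1$, so $j_1+2\le j^*<J$.

Infect the fibres over $A$ entirely. For $y\in G\setminus A$ put $\sigma=\chi(y)$, and write the sites of its fibre as $(x,w)$ with $x\in X$ and $w\in U\times Q_z$. In this fibre we infect the set $I_y$ consisting of
\begin{itemize}
\item all corners, all helpers above level $j^*$, and $G_0\times A'$;
\item the $0$-helpers $(x,w)$ with $w\notin A'$ and index at most $\rho_y-n_0-\theta_\sigma(w)$;
\item the $1$-helpers $(x,w)$ with index at most $n_0-g_{1-\chi(w)}(x)$.
\end{itemize}
We call the helpers in the last two items \emph{switched on}. The bound in the second item lies in $[0,4\Delta]$ by~\eqref{eq:rho}, and the one in the third lies in $[0,n_0]$. So, within its fibre, a $0$-helper has $O(\mu^{0.65})$ switched-on neighbours and a $1$-helper has $O(\mu^{0.95})$.

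\paragraph{Claim 1}
With constant threshold $\rho_y$, the set $I_y$ is an $L$-plan on $Q_m$. Up to time $L$, every helper outside $I_y$ has at most $\rho_y-\mu^{0.9}$ infected neighbours. The first site infected is a main site depending only on $\sigma$, and it is still healthy at time $L$ in every such process with the other value of $\sigma$.

\begin{proof}[Proof of Claim 1]
A main site $(x,w)$ with $w\notin A'$ has exactly $\rho_y-\theta_\sigma(w)-g_{\chi(w)}(x)$ switched-on neighbours. Consider therefore the auxiliary process on the main sites with initial set $G_0\times A'$ and thresholds $\theta_\sigma(w)+g_{\chi(w)}(x)$.

A copy $G_0\times\{w\}$ with $\theta_\sigma(w)$ fully infected neighbouring copies fills along $\pi$, in the direction given by $\chi(w)$. So the auxiliary process percolates. Let $w_1,w_2,\dots$ be the sites of the plan $(A',\theta_\sigma)$. For $i<T'$, while the copy of $w_i$ fills, each of its sites has to wait for its predecessor. The copy of $w_{i+1}$ can only start at the end of $\pi$ where that of $w_i$ finishes, and only after that site is infected. No other copy can start. Thus the auxiliary process is an $L$-plan, and it infects nothing above level $j_1$ by time $L$.

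We show by induction that up to time $L$ the true process only adds these sites to $I_y$. For main sites below level $j^*$, the infected helper neighbours are exactly the switched-on ones. The other main sites have no infected main neighbour, and $J_0+J_1<\rho_y$. For a helper outside $I_y$, the number of infected neighbours is at most
\begin{center}
\begin{tabular}{lll}
&below level $j^*$&at level $j^*$\\
$0$-helper&$J_1+O(\mu^{0.95})$&$E+O(\mu^{0.65})$\\
$1$-helper&$(N-1)J_1+O(\mu^{0.95})$&$E-J_1+O(\mu^{0.95})$.
\end{tabular}
\end{center}
For the last column we used that the main neighbours lie above level $j_1$, and so are healthy. All four bounds are at most $\rho_y-\mu^{0.9}$, which completes the induction. The statement about the first site follows from Lemma~\ref{lem:link}.

It remains to prove percolation. All main sites are eventually infected, since the auxiliary process percolates. Now treat the helpers in decreasing order of level. A $0$-helper of level at most $j^*$ then has at least $E+(N-1)J_0$ infected neighbours. A $1$-helper of level at most $j^*$ is even on at least $J_2-j^*$ of the last $J_2$ groups, so it has at least
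\[(N-2)(J_2-j^*)+(N-1)J_1+J_0=E+J_0\]
infected neighbours. Both numbers exceed $\rho_y$.
\end{proof}

By Claim~1, the fibre over $y$ fills once $\theta(y)$ neighbouring fibres are full. So our set percolates in $G\times Q_m$. To bound the time, let $t(y)$ be the infection time of $y$ in the plan $(A,\theta)$, and let $t_y(v)$ be that of $v$ in Claim~1. Set $\tau=0$ on initially infected sites, and elsewhere set
\[\tau(y,v)=\min\big\{(t(y)-1)L+\min\{t_y(v),L\},\ (T-1)L\big\}\,.\]
Call a neighbour of a site \emph{early} if its value of $\tau$ is smaller by at least $2$.

\paragraph{Claim 2}
Every site $(y,v)$ with $\tau(y,v)\ge2$ has fewer than $r$ early neighbours.

\begin{proof}[Proof of Claim 2]
Let $i=\min\{t(y),T\}$. An early neighbour $(y',v)$ with $y'\notin A_{i-1}$ must be initially infected, so $v\in I_{y'}\setminus I_y$. Then $v$ is a $0$-helper, and its index over $y'$ is at most $4\Delta$. There are at most $\mu^{0.8}$ such $y'$: we use the bound $4\Delta\lceil n/J_0\rceil$ if $n\le\mu^{1.1}$, and the degree assumption otherwise.

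The site $y$ has at most $\theta(y)$ neighbours in $A_{i-1}$. If $v$ is a helper, Claim~1 therefore gives at most $\theta(y)+\mu^{0.8}+\rho_y-\mu^{0.9}<r$ early neighbours.

Let $v$ be a main site. It has at most $\theta(y)$ early neighbours in its column and at most $\rho_y$ in its fibre, and we must save one. If $t_y(v)\ge2$, it has fewer than $\rho_y$ in its fibre. If $t(y)>T$, then $y$ has fewer than $\theta(y)$ neighbours in $A_{T-1}$. Otherwise $t_y(v)=1$ and $y=v_i$ with $2\le i\le T$. As $v_{i-1}$ and $v_i$ have opposite parities, Claim~1 gives $\tau(v_{i-1},v)=(i-1)L$. So this neighbour is not early.
\end{proof}

By induction on time, Claim~2 shows that no site is infected before time $\tau$. The initially healthy sites over $v_T$ have $\tau=(T-1)L$, which proves the proposition.
\end{proof}

\subsection{Intermediate and large thresholds}
\begin{lem}\label{lem:middle}
The lower bound of Theorem~\ref{th:main} holds for large $d$ if $r\ge d^{0.99}$ and $d-r\ge d^{0.99}$.
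\end{lem}
\begin{proof}
Let $\mu=\lceil d^{0.95}\rceil$ and $m=2\mu$. Take $\eta$ from Proposition~\ref{prop:sim}, and $z$ from Lemma~\ref{lem:link} with degree bound $d$. Put
\[n=d-m-z\,,\qquad\bar r=r-\mu-\eta\,,\qquad\bar k=n-\bar r\,,\qquad w=\lceil d^{0.51}\rceil\,.\]
Then $\bar r\sim r$ and $\bar k\sim d-r$. We will apply Lemma~\ref{lem:link} to $G=D=Q_n$ with $a,b=\bar r\mp3w$. The resulting thresholds are within $\mu^{0.6}$ of $\bar r$, and $d\le\mu^{1.1}$. Proposition~\ref{prop:sim} then gives $M_r(d)\ge(1-O(\eps))2^{d-n}|Y|$.

Suppose that each site of a cube of dimension at most $d$ is given a subset of its neighbourhood, and let $p\in[0,1]$. Then some set $X$ meets every such subset $F$, and every full neighbourhood $F$, in $p|F|\pm w$ sites. Indeed, for a $p$-random set, failure at a given site has probability at most $4e^{-2w^2/d}$ by Hoeffding's inequality. It is independent of all but $d^2$ other such events, so the Lov\'asz local lemma applies. We call $X$ \emph{$p$-regular}. By double counting, its density in each parity class is within $w/n'$ of $p$, where $n'$ is the dimension.

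We take $B$ to be $(\bar r/n)$-regular in $Q_n$, which satisfies all the requirements on $B$. It remains to choose $A$ and the $Y_j$.

\emph{Case $\bar r\le\bar k$.} Write $y=(y_1,y_2)\in Q_{\bar r}\times Q_{\bar k}$ and let $p=\bar r/\bar k$. Let $X\subset Q_{\bar k}$ be $p$-regular with respect to the sets of neighbours of smaller weight. Put $P=Q_{\bar r}\times X$ and $\lambda(y)=\|y_1\|+p\|y_2\|$. A site outside $P$ has $\bar r\pm w$ neighbours in $P$. A site $y\in P$ has $\lambda(y)\pm w$ neighbours in $P$ of smaller weight. Let
\[A=\{y\in P:\lambda(y)<\bar r-w\}\,,\qquad Y=\{y\in P:|\lambda(y)-\bar r|\le w\}\,,\]
and split $Y$ into layers of increasing weight.

Since $\lambda$ is increasing, (i) holds. A site of $P\setminus(A\cup Y)$ can only have neighbours in $A\cup Y$ if $\lambda\le\bar r+w+1$, and these have smaller weight. With threshold $a$, the set $A\cup Y$ infects $P$ in order of weight, and then everything else. Hence (iii) holds. The mean of $\lambda$ on $Q_n$ is $\bar r$, so Hoeffding's inequality gives $|Y|=(1+o(1))2^n\bar r/\bar k$.

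\emph{Case $\bar r>\bar k$.} Write $y=(y_1,y_2)\in Q_{2\bar k}\times Q_{n-2\bar k}$ and let $p=\bar k/\bar r$. Give $y$ the \emph{rank} $2\|y_1\|+1-\chi(y)$, so that adjacent sites have different ranks. Let $X\subset Q_n$ be $p$-regular with respect to the sets of neighbours of higher rank. Let $P$ consist of $X$ and all odd sites. The number of neighbours of $y$ in $P$ of higher rank is
\begin{equation}\label{eq:rank}
2\bar k-\|y_1\|\ \text{ if $y$ is even,}\qquad p(n-\|y_1\|)\pm w\ \text{ if $y$ is odd.}
\end{equation}
Note that $p(n-\bar k)=\bar k$. Let
\[A=(Q_n\setminus P)\cup\{y:\|y_1\|<\bar k-w\}\,,\qquad Y=\{y\in P:\big|\|y_1\|-\bar k\big|\le w\}\,,\]
and split $Y$ into layers of increasing rank.

On $Y$ the quantity~\eqref{eq:rank} is $\bar k\pm2w$, which gives (i). Outside $A\cup Y$ it is at most $\bar k+w$, so $A\cup Y$ percolates in order of rank. A site outside $A\cup Y$ has at least $\bar k-3w$ neighbours outside $A\cup Y$. This follows from~\eqref{eq:rank} if $\|y_1\|=\bar k+w+1$. Otherwise all its neighbours in $P$, of which there are at least $pn-w$, are outside $A\cup Y$. So (iii) holds. Finally,
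\[|Y|=(1+p+o(1))2^{n-1}=(1+o(1))\frac n{2\bar r}2^n\,.\qedhere\]
\end{proof}

\begin{lem}\label{lem:large}
For every $\eps>0$ there is $k_0$ such that $M_{d-k}(d)\ge(1/2-O(\eps))2^d$ whenever $k_0\le k\le d^{0.99}$.
\end{lem}
\begin{proof}
Take $\mu=k$, $m=2(k+\eta)$ and $n=d-m$. We construct a path $\Pi$ in $Q_n$, with at least $(1/2-O(\eps))2^n$ sites, which induces a graph of maximum degree bounded in terms of $\eps$. This suffices. Indeed, infect the complement of $\Pi$, and let $\theta(y)$ count the neighbours of $y$ which are infected or precede it on $\Pi$. This is a $|\Pi|$-plan. For $r=d-k$ we have $r-\theta(y)-m/2-\eta=n-\theta(y)=O(1)$, so Proposition~\ref{prop:sim} applies.

By Proposition~\ref{prop:snake} and a random choice, some $h=h(\eps)$ translates of one induced path cover all but an $\eps$-fraction of the even sites of any cube. Fix $s\ge2$ and $\ell$ with $2^{1-s}\le\eps$ and $2^\ell\ge2h$, and write $Q_n=Q_{n'}\times Q_s\times Q_\ell$. Joining the translates in $Q_{n'}$ by geodesics gives a walk made of $2h-1$ induced paths.

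Follow the $j$-th of these with flag $c_0$ or $c_{K+1}$, and with the last component equal to the $j$-th site of a Hamilton path of $Q_\ell$. On the first visit to each even site of $Q_{n'}$, make a detour in its fibre. The resulting path $\Pi$ is long enough. It meets each column in a set of even sites or in a subset of an induced path. So it induces a graph of maximum degree at most $s+\ell+2$.
\end{proof}

\subsection{Small thresholds}
For small $r$ we need an induced path to which almost every site is adjacent exactly $r-1$ times. We first construct a well-separated path whose translates tile.

\begin{lem}\label{lem:sweep}
Let $a$ be large, let $L\ge20\log a$ be a power of two, and let $z_1,\dots,z_Z$ be a path in $Q_a$. There is a path $S$ in $Q_{2L-2}\times Q_a$ which passes in turn through $L$ sites with each second component $z_i$ (the $i$-th \emph{sweep}), such that
\begin{enumerate}[label=(\roman*)]
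\item the translates of $S$ by some subspace $\mathcal K\subset Q_{2L-2}$ partition $Q_{2L-2}\times\{z_1,\dots,z_Z\}$;
\item two sites of $S$ at distance at most $3$ are at the same distance along $S$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $z_0=z_1$ and split $\{1,\dots,L-1\}$ into three nearly equal intervals. Greedily choose $\xi_0,\dots,\xi_Z\in Q_{L-1}$ so that $\xi_i$ and $\xi_{i'}$ differ in at least four places on each interval whenever $i\ne i'$ and $\dist(z_i,z_{i'})\le5$. This is possible, since each of at most $2a^5$ earlier words excludes a fraction $O(L^32^{-L/3})$ of the choices.

Write the sites of $Q_{2L-2}$ as $(x,x')$ with $x,x'\in Q_{L-1}$, and start at $x=x'=\xi_0$. In sweep $i$, for $j=1,\dots,L-1$ in turn, flip $x_j$ if it differs from the $j$-th letter of $\xi_i$, and flip $x'_j$ otherwise.

Let $\phi\colon Q_{2L-2}\to Q_{\log L}$ be the linear map sending both $j$-th coordinate vectors to the $j$-th step of a fixed Hamilton path. It is a bijection on each sweep, so (i) holds with $\mathcal K=\ker\phi$.

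After $j$ steps of sweep $i$, the word $x$ agrees with $\xi_i$ up to place $j$, and with $\xi_{i-1}$ afterwards. Moreover, $x+x'$ is $1^j0^{L-1-j}$ for odd $i$, and the complement of this word for even $i$. Consider two sites at distance at most $3$, with parameters $(i,j)$ and $(i',j')$.

If $i\equiv i'\pmod2$, then $|j-j'|\le3$. Comparing the words $x$ on the first or on the last interval gives $i=i'$. Otherwise we may assume that $j\ge L-4$ and $j'\le3$, and the middle interval gives $i'=i+1$. In both cases the part of $S$ between the two sites is a geodesic.
\end{proof}

The \emph{height} of a site of $Q_n$ is the number of ones among its first $\lfloor n/4\rfloor$ coordinates.

\begin{lem}\label{lem:pack}
Fix $\eps>0$ and $\nu\ge1$. For large $n$ and $3\le r\le n^{0.995}$, there is an induced path $\Gamma$ in $Q_n$ with at least $(1-O(\eps))\nu(r-1)2^n/n$ sites, coloured with $\nu$ colours, such that the following hold.
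\begin{enumerate}[label=(\alph*)]
\item Every site outside $\Gamma$ has at most $r-1$ neighbours of each colour.
\item The colour changes at most $\eps|\Gamma|$ times. If it changes after $\gamma$, then the sites of $\Gamma$ within distance $20$ of $\gamma$ form a geodesic subpath with midpoint $\gamma$ and with no other change.
\item The sites of height at most $r+30$ form a monochromatic final segment, along which the height decreases at each step, down to $r+1$. Colours only change at greater heights.
\end{enumerate}
\end{lem}
\begin{proof}
Take a large odd $s\ge61$ and a large power of two $N$, both depending only on $\eps$. Let $L$ be a power of two of order $\sqrt{\log n}$. Choose $\ell\in[35\log n,35\log n+N]$ and $J$ so that
\[Q_n=Q_{n'}\times Q_s\times Q_{2L-2}\times Q_s\times Q_\ell\,,\qquad n'=(N-1)J\,.\]
We write sites as $(y,u,x,c,v)$ and take fibres over $y$. Let $c_0,\dots,c_{K+1}$ be a Hamilton path of $Q_s$ with antipodal ends. Apply Lemma~\ref{lem:sweep} to the interior of a detour in the last two factors, obtaining $S$ and $\mathcal K$.

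A \emph{shift} is a vector $\kappa=(u,x,0,0)$ with $\|u\|>30$ and $x\in\mathcal K$. Placing $S$ at $u=0$, the paths $S+\kappa$ are disjoint and cover all but an $\eps$-fraction of a fibre. The number $M$ of pairs consisting of a shift and a colour is $n^{o(1)}$, so $(r-1)M\le J$.

Take the $(r-1)M$ largest codes in a partition of $Q_J$ given by Proposition~\ref{prop:ost}, and allocate $r-1$ of them to each pair. Call $y\in Q_{n'}$ \emph{active} with a given pair if $y\in C(N,J)$, its height exceeds $r+30$, and $p(y)$ lies in a code allocated to that pair. The active sites form an independent set of size at least $(1-O(\eps))(r-1)M2^{n'}/n$. The neighbours in $C(N,J)$ of any site have values of $p$ at mutual distance $2$. So each site has at most $r-1$ active neighbours with any given pair.

List the active sites lexicographically as $y_1,\dots,y_I$, with shifts $\kappa_i$. For $i<I$, let $R_i$ be a geodesic from $y_i$ to $y_{i+1}$ through their coordinatewise maximum. Let $R_I$ descend from $y_I$ to height $r+1$, lowering the height at each step.

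For $i<I$, all sites of $R_i$ begin with the longest common prefix of $y_i$ and $y_{i+1}$, and this prefix determines $i$. So each site lies on at most $n+1$ of these routes, and each route comes within distance $30$ of at most $n^{33}$ others. Greedily choose $\xi_i\in Q_\ell$ such that $\dist(\xi_i,\xi_{i'})>30$ for all such pairs of routes. Put $\xi_0=0$.

\emph{Thread} $i$ is the part of $\{y_i\}\times(S+\kappa_i)$ from the middle of the sweep at $(c_1,\xi_{i-1})$ to the middle of the sweep at $(c_K,\xi_i)$. It contains a fraction at least $1-2/K$ of $S+\kappa_i$. \emph{Wire} $i$ leads from thread $i$ to thread $i+1$, keeping $v=\xi_i$, in three stages.
\begin{itemize}
\item Step to flag $c_{K+1}$ and move $u$ to $0$ along a geodesic (a \emph{ramp}).
\item With $u=0$, follow a geodesic on which $y$ runs along $R_i$, $x$ moves to its value at the start of thread $i+1$, and the flag moves to $c_0$ (the \emph{crossing}).
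\item Move $u$ along a geodesic to its value in $\kappa_{i+1}$ (another ramp), and step to flag $c_1$.
\end{itemize}
The last wire consists of a ramp followed by $R_I$. Let $\Gamma$ be the concatenation of the threads and wires. Thread $i$ receives the colour of $y_i$, and colours change only at midpoints of crossings.

The bound on $|\Gamma|$ and (c) are immediate. Distinct wires are at distance more than $30$. A crossing has length at least $s$, and is at distance more than $30$ from all threads. This gives (b).

We claim that two sites of $\Gamma$ at distance at most $2$ are at the same distance along $\Gamma$, unless they lie on different threads. On one thread this is Lemma~\ref{lem:sweep}. On one wire it holds because the two ramps are far apart, and each forms a geodesic with the crossing. Suppose that $\omega$ is on a wire and $\gamma$ is on a thread. Then $\omega$ is on a ramp, and the flags of $\omega$ and $\gamma$ differ. Since active sites are independent, both lie in the same fibre. Hence $\gamma$ is within distance $3$ of the end of the thread at which the ramp is attached. By Lemma~\ref{lem:sweep} it lies in the same sweep as that end, so $\Gamma$ is geodesic between $\gamma$ and $\omega$.

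Different threads are not adjacent, so $\Gamma$ is an induced path. For (a), consider a site outside $\Gamma$ with at least three neighbours on it. If one of them were on a wire, two others would lie two steps before and after it, and one of these would be on the wire too. This contradicts the claim, so all the neighbours are on threads. They cannot all be on one thread, again by the claim, so the site does not lie over an active site. They therefore lie in its column. The column determines the shift, so there are at most $r-1$ of each colour.
\end{proof}

The next lemma lets the end of $\Gamma$ trigger percolation. Heights in $Q_n\times Q_m$ refer to the first factor. A set is \emph{closed} if every site outside it has fewer than $r$ neighbours in it.

\begin{lem}\label{lem:fuse}
Let $\Gamma$ be as in Lemma~\ref{lem:pack}, and let $H\subset Q_n\times Q_m$ be a closed set whose sites of height at most $r+3$ all lie over $\Gamma$. If some subset of $H$ infects a site $v^*$ over the end of $\Gamma$ in round $T$, then $M_r(n+m)\ge T$.
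\end{lem}
\begin{proof}
Put $h=\lfloor n/4\rfloor$ and write sites as $(y,y',y'',x)$ with $y,y',y''\in Q_h$. Let $\beta$ be a neighbour of $v^*$ of height $r$, with first component $y^*$. For each $y$ of weight $r$, define a \emph{bridge}
\[\beta_y=\beta+(y+y^*,y+y^*,y+y^*,0)\,.\]
Choose $r-1$ neighbours of each bridge, of height $r+1$, as its \emph{supports}. For $\beta$, use directions in which the last three sites of $\Gamma$ vanish. Add to the initial set all supports and all sites of height at most $r-2$.

Supports of different bridges differ in at least four places of $(y',y'')$. The sites of $H$ of height at most $r+3$ agree with $\beta$ in these components. It follows that no support is adjacent to $H$, and that $v^*$ is the only site of $H$ at distance $2$ from a support. A bridge is adjacent to $r-1$ supports, and any other site to at most two. A site of height $r-1$ has $r-1$ neighbours among the added sites and none in $H$. Thus the added sites have no effect until $v^*$ is infected.

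After that, $\beta$ is infected. Suppose that $\beta_y$ is infected, and let $y_0$ be a neighbour of $y$ of weight $r-1$. Each site of the subcube with first component $y_0$ needs just one more infected neighbour, so this subcube fills. It then infects the bridges of all neighbours of $y_0$ of weight $r$. In this way all sites of height $r-1$ are infected, and the other heights follow in increasing order.
\end{proof}

\begin{lem}\label{lem:small}
For every $\eps>0$, large $d$ and $3\le r\le d^{0.99}$, we have
\[M_r(d)\ge(1-O(\eps))(r-1)\frac{2^d}d\,.\]
\end{lem}
\begin{proof}
First let $r$ be large enough for Proposition~\ref{prop:sim} to apply with $\mu=r$. Put $m=2(r-1-\eta)$ and $n=d-m$, and take $\Gamma\subset Q_n$ with $\nu=1$. Infecting the first site of $\Gamma$, with $\theta\equiv1$, gives a $(|\Gamma|-1)$-plan on $\Gamma$. The set $H=\Gamma\times Q_m$ is closed, so Proposition~\ref{prop:sim} and Lemma~\ref{lem:fuse} give the result.

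We may now assume that $r$ is fixed. Let $\mathcal T$ be a path on $\ell$ sites with $2r+1$ numbered leaves attached to each end. Choose $\ell$ so that $|\mathcal T|=2^a$ is a power of two and $\ell^{r-1}\ge(1-\eps)|\mathcal T|^{r-1}$. Embed $\mathcal T$ in $Q_{2^a-1}$, using a new coordinate for each edge. Label its sites bijectively by $\F_2^a$, and send each coordinate vector to the difference of the labels on its edge. This linear map is a bijection on $\mathcal T$, so the translates of $\mathcal T$ by its kernel tile the cube.

Consequently $\mathcal G=\mathcal T^{r-1}$ has translates $\mathcal G_1,\dots,\mathcal G_\nu$ which tile $Q_m$, where $m=(r-1)(2^a-1)$. A site outside $\mathcal T$ has at most two neighbours in $\mathcal T$, and hence the same is true for $\mathcal G$. Take $\Gamma\subset Q_{d-m}$ with this $\nu$, and place $\mathcal G_i$ over each site of colour $i$. At each change of colour, let $\gamma_{-3},\dots,\gamma_3$ be consecutive sites of $\Gamma$, where $\gamma_0$ is the last of the old colour. Empty the fibres over $\gamma_{-2},\dots,\gamma_2$. What remains is a sequence of \emph{blocks} $P\times\mathcal G_i$, with $P$ a subpath of $\Gamma$.

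Each block contains a grid $P\times\{1,\dots,\ell\}^{r-1}$, which we view as a subset of $\mathbb Z^r$. Order it along the Hamilton path in which $P$ is the slowest coordinate and every coordinate reverses direction whenever a slower one moves. Each axis-parallel line is then visited monotonically. Infect the first layer, except for its last site, which we call the \emph{entry}. Whenever a site $v$ after the entry is the first on its line in one of the last $r-1$ directions, infect the leaf at $v$ in that direction with number $\sum_iiv_i\bmod(2r+1)$.

The entry has $r-1$ initially infected neighbours. Each later site of the grid has exactly $r$ neighbours which are initially infected or earlier. The grid neighbours of any grid site receive distinct numbers. So every other healthy site of the block has at most two neighbours in the grid or among the infected leaves.

Infect the entry of the first block. At each change of colour, join the last grid site $(\gamma_{-3},f)$ of one block to the entry $(\gamma_3,f')$ of the next by a geodesic with interior
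\[\Theta:\quad(\gamma_{-2},f),\ (\gamma_{-1},f),\ (\gamma_0,f),\ \dots,\ (\gamma_0,f'),\ (\gamma_1,f'),\ (\gamma_2,f')\,.\]
Infect $\Theta+e$ for $r-1$ directions $e$ of $Q_{d-m}$ which are not used by the geodesic in~(b). Let $H$ consist of the blocks, the paths $\Theta$ and these translates.

We check that $H$ is closed. Away from the changes of colour, a site outside $H$ has at most two neighbours in $H$ if it lies over $\Gamma$. Otherwise its neighbours in $H$ lie in its column and have a single colour, so there are at most $r-1$ by~(a). Near a change, let $\Omega$ be the subcube containing $\Theta$ on which the $r-1$ chosen coordinates are constant. By~(b) there are three kinds of sites outside $H$ to consider.
\begin{itemize}
\item A site of $\Omega$ has at most two neighbours in $H$. Over $\gamma_{\pm1}$ and $\gamma_{\pm2}$ it has at most one in its fibre and one in its column. Elsewhere they are all in its fibre, or all in its column.
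\item A site $v+e$ with $v\in\Omega$ can only be adjacent in $H$ to $v$ and to translates of the neighbours of $v$ on $\Theta$. These are at most two in all, since a site of a block has at most one neighbour on $\Theta$.
\item A site further from $\Omega$ is adjacent to at most two sites of the translates of $\Theta$, and to nothing else in $H$.
\end{itemize}

The infection thus runs through the grids and the paths $\Theta$ one site at a time. It reaches the last grid site, over the end of $\Gamma$, after at least
\[(1-O(\eps))|\Gamma|\ell^{r-1}\ge(1-O(\eps))|\Gamma|\frac{2^m}\nu\]
rounds. Lemmas~\ref{lem:pack} and~\ref{lem:fuse} complete the proof.
\end{proof}

\subsection{The upper bound}
\begin{lem}\label{lem:upper}
For $3\le r\le d$ we have $M_r(d)\le d2^d/(2r)$. If $r\le2d/3$, then also
\[M_r(d)\le\big(1+O(d^{-1/3})\big)\frac{r-1}{d-r}2^d\,.\]
\end{lem}
\begin{proof}
Consider a percolating set, with infection times $t(v)$. Every initially healthy site has at least $r$ edges to sites infected strictly before it. There are $d2^{d-1}$ edges, which gives the first bound.

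For the second, let $D=d^{2/3}$. Call two adjacent sites \emph{close} if their infection times differ by at most $1$. An initially healthy site is \emph{light} if it has fewer than $D$ close neighbours, and \emph{heavy} otherwise. Every site $v$ has at most $r-1$ neighbours $u$ with $t(u)\le t(v)-2$. So a light site has at least $d-r-D$ neighbours infected two or more rounds after it. Counting these edges from both ends, the number $\ell$ of light sites satisfies
\[\ell(d-r-D)\le(r-1)2^d\,.\]

For each round $i\ge2$ choose a site infected in it. At most $\ell$ of the chosen sites are light. At most $6\ell/D$ of them have $D/2$ light close neighbours, since a light site is counted in at most three rounds. Each remaining one has $D/2$ heavy close neighbours. Two sites of the cube have at most two common neighbours, so in this case at least $D(D-1)/4$ sites have infection time in $[i-2,i+2]$. This happens for $O(2^d/D^2)$ values of $i$. The percolation time is therefore at most $\ell(1+6/D)+O(2^d/D^2)$.
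\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The lower bound is given by Lemma~\ref{lem:small} for $r\le d^{0.99}$, by Lemma~\ref{lem:large} for $d-r\le d^{0.99}$, and by Lemma~\ref{lem:middle} otherwise, in each case after adjusting $\eps$. The upper bound is Lemma~\ref{lem:upper}, since the minimum equals $d/(2r)$ for $r>2d/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The minimum in Theorem~\ref{th:main} has order $r/d$, so we may assume that $d-r$ is bounded. The upper bound is then trivial. With threshold $d-1$, a set percolates exactly when its complement is a forest, and each round removes the leaves and isolated sites of that forest. So, if $a(d)$ is the largest number of sites of an induced path in $Q_d$,
\begin{equation}\label{eq:snake}
M_{d-1}(d)=\lceil a(d)/2\rceil\,.
\end{equation}
As observed in~\cite{Har}, replacing $A$ by $A\times Q_1$ shows that $M_r(d+1)\ge M_r(d)$. Hence $M_r(d)\ge M_r(r+1)\ge\alpha_02^r$ by Proposition~\ref{prop:snake}.
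\end{proof}

\section{Conclusion and open problems}
Theorem~\ref{th:main} shows that two edge counts govern the maximal percolation time, one on each side of the majority threshold. Some condition on $d-r$ is necessary. Counting the edges leaving an induced path gives $(d-2)a(d)\le d(2^d-a(d))$. By~\eqref{eq:snake}, we therefore have $M_{d-1}(d)\le(1/4+o(1))2^d$, whereas the formula would give $(1/2+o(1))2^d$. Finding the asymptotics of $M_{d-1}(d)$ is exactly the snake-in-the-box problem; see~\cite{Tay} for recent bounds.

This leaves the case of fixed $d-r\ge2$, for which we have not determined the constant. Lemmas~\ref{lem:large} and~\ref{lem:upper} show that the lower and upper limits of $M_{d-k}(d)/2^d$, as $d\to\infty$, both tend to $1/2$ as $k\to\infty$.
\begin{question}
Is there a fixed $k$ such that $M_{d-k}(d)=(1/2+o(1))2^d$? Does this hold for $k=2$?
\end{question}

We have made no attempt to optimise the error terms. The most natural case in which to do so is the majority rule, where the error measures the distance from the trivial bound.
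\begin{question}
What is the order of $2^d-M_{\lceil d/2\rceil}(d)$?
\end{question}

\end{document}
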